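\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mr}{\widetilde{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\zM}{\zeta^{\mathrm{Markov}}_\rho}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the Fried conjecture\\ for smooth pseudo-Anosov flows}
\author{Claude}
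\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J\'ez\'equel and Zung showed that the twisted Ruelle zeta function of a
transitive smooth pseudo-Anosov flow is meromorphic on $\C$ and that, under a
monodromy condition, its value at zero is given by the Reidemeister torsion.
We give a short, self-contained proof of both theorems under the same
hypotheses. It needs no graph transform, no anisotropic Banach space and no
spectral theory of transfer operators. Their roles are played by Peano's
theorem, a splitting of a Fourier matrix on $L^2$, and a maximum principle.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Fried conjecture}

The closed orbits of an Anosov flow $\varphi$ on a closed $3$-manifold $M$ can
be counted, with weights in a finite-dimensional representation $\rho$ of
$\pi_1(M)$, by the product
\begin{equation}\label{eq:anosov}
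\zeta_{\varphi,\rho}(s)=\prod_{\gamma\text{ primitive}}
\det\bigl(I-\Delta_\gamma e^{-s\ell_\gamma}\rho(\gamma)\bigr),
\qquad \re s\gg1 .
\end{equation}
Here $\ell_\gamma$ is the period of $\gamma$ and $\Delta_\gamma$ is the sign of
its unstable eigenvalue. Fried \cite{Fr} conjectured that, for $\rho$ unitary
and acyclic, $|\zeta_{\varphi,\rho}(0)|^{-1}$ is the Reidemeister torsion
$\tau_\rho(M)$.

The meromorphic continuation of \eqref{eq:anosov} to $\C$ is due to Rugh
\cite{Ru} for analytic flows, and to Giulietti--Liverani--Pollicott \cite{GLP}
for smooth ones; see also \cite{DZ}. S\'anchez-Morgado \cite{SM} proved the
conjecture for transitive analytic flows, assuming a condition on the monodromy
of one closed orbit. Dang--Guillarmou--Rivi\`ere--Shen \cite{DGRS} passed from
his theorem to smooth volume preserving flows. More recently, Humbert--Tao
\cite{HT} treated generic non-unitary representations for geodesic flows of
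surfaces, and Becker--Lawton \cite{BL} found counterexamples among geodesic
flows in dimension five.

J\'ez\'equel and Zung \cite{JZ} extended the continuation and the torsion
formula to flows with finitely many singular orbits. Theirs is the only proof
we know in that generality, and our purpose is to give a simpler one.

\subsection{Zeta function for pseudo-Anosov flows}

The class of flows is recalled in \S\ref{sec:def}. At a primitive closed orbit
$\gamma$, the first return map has $p\ge2$ stable prongs alternating with $p$
unstable prongs, and $p=2$ if $\gamma$ is not singular. It permutes the unstable
prongs in cycles, of lengths $n_1,\dots,n_k$ say. The $i$th cycle sweeps out an
unstable \emph{half-leaf}, whose boundary wraps $n_i$ times around $\gamma$.
Following \cite{JZ}, put
\[
\xi_{\rho,\gamma}(s)=\det\bigl(I-e^{-s\ell_\gamma}\rho(\gamma)\bigr),\qquad
\zeta_{\varphi,\rho,\gamma}=\frac{\prod_i\xi_{\rho,\gamma^{n_i}}}{\xi_{\rho,\gamma}},
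\qquad
\zeta_{\varphi,\rho}=\prod_{\gamma\text{ primitive}}\zeta_{\varphi,\rho,\gamma}.
\]
For a non-singular orbit the cycle lengths are $(1,1)$ or $(2)$, and one
recovers the factor in \eqref{eq:anosov}.

\subsection{Statement of results}

Throughout, $\varphi$ is a transitive smooth pseudo-Anosov flow on a closed
$3$-manifold $M$, and $\varepsilon:\pi_1(M)\to\{\pm1\}$ is the orientation
character. The following are Theorems 1 and 2 of \cite{JZ}.

\begin{theorem}\label{thm:mero}
For every finite-dimensional representation $\rho$ of $\pi_1(M)$, the product
$\zeta_{\varphi,\rho}(s)$ converges for $\re s\gg1$ and extends meromorphically
to $\C$.
\end{theorem}

\begin{theorem}\label{thm:fried}
Let $M$ be orientable and let $\rho$ be unitary and acyclic. Suppose that
$I-\rho(\gamma)$ is invertible for every singular orbit $\gamma$, and that
$I-\rho(g)$ is invertible for some $g\in\pi_1(M)$. Then
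$|\zeta_{\varphi,\rho}(0)|^{-1}=\tau_\rho(M)$.
\end{theorem}

We prove Theorem \ref{thm:fried} in the stronger form, also from \cite{JZ}, in
which $M$ need not be orientable (Theorem \ref{thm:general}). We do not revisit
the application to branched covers given there.

\subsection{Strategy of proof}

The outline goes back to \cite{Ru,SM} and is that of \cite{JZ}: both sides of
the formula are computed from a Markov partition bounded by the leaves of two
finite sets of closed orbits. The choice of these sets, the correction factors
and the cutting of $M$ in \S\ref{sec:torsion} are taken from \cite{JZ}, although
no result of that paper is assumed. The simplification is in the three steps
which account for most of its length and machinery.

\emph{Invariant manifolds.} In \cite{JZ}, smooth invariant manifolds are built
by a graph transform in charts adapted to the singular orbits. But only the
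return maps have to be smooth, and $C^1$ leaves are enough. On a transversal,
such leaves exist by Peano's theorem, and they are unique because a thin
triangle cannot have two contracted sides and an expanded one. This argument is
familiar in surface dynamics. The partition is then obtained by cutting along
invariant pieces of leaves, in the manner of Ratner \cite{Ra} and Iakovoglou
\cite{Ia}.

\emph{Analytic continuation.} In \cite{JZ} this is obtained by adapting the
theory of Baladi and Tsujii \cite{BT}. We keep one idea from \cite{BT}, that a
transfer operator is a triangular operator plus one of trace class, and we order
the Fourier modes by an escape function as in \cite{FR}. We observe that the
splitting can be made entry by entry on $L^2$. Chains of triangular entries have
logarithmic length, and this gives an entire determinant, jointly in both
variables, in less than a page.

\emph{The value at zero.} Two determinants must be shown not to vanish. In
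\cite{JZ} their zeros are identified with eigenvalues of Ruelle operators, which
are studied with the Ruelle--Perron--Frobenius theorem. We show directly that
the Abel means of the traces tend to zero. The ingredients, a maximum principle
and Ruelle's way of approximating a trace on cylinders, are classical in
symbolic dynamics \cite{PP}.

Beyond textbook analysis and PL topology, we quote only the Hartman--Grobman
theorem, the existence of a closed orbit for an Anosov flow, Sinai's coboundary
lemma, and the basic properties of torsion.

\subsection{Organization of the paper}

Section \ref{sec:def} contains the definitions. Leaves are constructed in
\S\ref{sec:leaves} and Markov partitions in \S\ref{sec:markov}. Theorem
\ref{thm:mero} is proved in \S\ref{sec:zeta}, and Theorem \ref{thm:fried} in
\S\ref{sec:torsion}.

\section{Definition of smooth pseudo-Anosov flows}\label{sec:def}

We restate the definition of \cite[\S2]{JZ}.

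\begin{definition}
A continuous flow $\varphi$ on $M$ without fixed points is a \emph{smooth
pseudo-Anosov flow} if there are finitely many closed orbits, called
\emph{singular}, with complement $\Mr$, such that the following holds.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} The flow is $C^\infty$ for a smooth structure on $\Mr$, with
generator $X$, and it preserves a splitting $T\Mr=E^u\oplus E^s\oplus\R X$ into
lines. For each compact $K\subset\Mr$ there are $C,\nu>0$ such that
\begin{equation}\label{eq:hyp}
\bigl\|D\varphi_t|_{E^s_x}\bigr\|\le Ce^{-\nu t},\qquad
\bigl\|D\varphi_{-t}|_{E^u_{\varphi_tx}}\bigr\|\le Ce^{-\nu t}
\end{equation}
whenever $t\ge0$ and both $x$ and $\varphi_tx$ lie in $K$.
\item\label{B} Near a singular orbit, $\varphi$ is conjugate, smoothly off that
orbit, to the suspension of a germ of homeomorphism $\phi$ of $(\R^2,0)$ under a
positive continuous roof function. There are $2p\ge4$ rays from $0$, alternately
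called stable and unstable \emph{prongs}, which $\phi$ permutes without changing
their type. They bound $2p$ quadrants, and two adjacent quadrants form a
\emph{half-plane}. Each half-plane has a chart, smooth off $0$, onto a
neighbourhood of $0$ in $\R\times[0,\infty)$, which sends its prongs to the
half-axes. In these charts the transition maps, $\phi^{\pm1}$ and the roof
function are $C^\infty$ up to $0$, and $D\phi(0)$ expands the unstable axis and
contracts the stable one.
\item\label{C} In the product of a half-plane chart with a time interval, $E^s$
and $E^u$ are continuous up to the singular orbit and transverse to the flow.
Along the stable (resp.\ unstable) half-leaves, $E^s$ (resp.\ $E^u$) is tangent
to them.
\end{enumerate}
\end{definition}

\begin{remark}
We have spelled out two nondegeneracy properties that are implicit in \cite{JZ}.
Both follow from the other conditions. First, transition maps are smooth in both
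directions. Indeed, the Jacobian $J$ of a smooth transition map is non-zero off
$0$ and satisfies $J\circ\phi^k=qJ$, where $q$ is continuous and $\phi^k$ fixes
the prongs. If $J(0)=0$, iteration along the stable prong gives $|q(0)|<1$, and
along the unstable prong it gives $|q(0)|>1$. Second, $E^u$ stays transverse to
the flow at a singular orbit. Nearby orbits arrive along a stable half-leaf, to
which $E^u$ is transverse, and from then on $E^u$ remains in a cone about the
unstable axis. The case of $E^s$ is symmetric.
\end{remark}

We use transitivity in the following form: for non-empty open sets $U,V$, there
are arbitrarily large $t$ such that $\varphi_tU$ meets $V$. The Hartman--Grobman
theorem, applied to the return map (in half-plane charts if necessary), gives
for every closed orbit $\gamma$:
\begin{equation}\label{eq:local}
\parbox{0.84\textwidth}{a point whose forward orbit stays close to $\gamma$ lies
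on one of the closed local stable half-leaves of $\gamma$.}
\end{equation}
Here and below, each statement has a counterpart obtained by reversing time,
which we use without comment.

\section{Local stable and unstable manifolds}\label{sec:leaves}

Fix a Riemannian metric on $\Mr$ which is uniformly equivalent to the Euclidean
one in the charts of \ref{C}.

\begin{lemma}\label{lem:uniform}
The line fields $E^s$ and $E^u$ are continuous on $\Mr$, and \eqref{eq:hyp} holds
for all $x\in\Mr$ and $t\ge0$ with uniform constants.
\end{lemma}

\begin{proof}
Let $V$ be a small neighbourhood of the singular orbits. If the forward orbit of
$x$ meets $V$, then $E^s$ is continuous at $x$ by \ref{C} and invariance.
Otherwise this orbit stays in the interior of a compact subset of $\Mr$. By
\ref{A}, any limit $v\in T_x\Mr$ of unit vectors of $E^s$ then satisfies
$|D\varphi_tv|\le Ce^{-\nu t}$, which forces $v\in E^s_x$.

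By \ref{B} and \ref{C}, \eqref{eq:hyp} holds for orbit segments contained in
$\overline V$. An arbitrary segment is made of at most two of these and one
segment with both ends outside $V$.
\end{proof}

A \emph{stable arc} is a path made of finitely many curves tangent to $E^s$. For
$t\ge0$, $\varphi_t$ multiplies its length by at most $Ce^{-\nu t}$. A
\emph{transversal} is a small smooth disc in $\Mr$ transverse to $X$, or the
image under some $\varphi_t$ of a half-plane from \ref{B}. Projecting along the
flow gives two continuous transverse line fields $\bar E^s,\bar E^u$ on each
transversal. An integral curve $c$ of $\bar E^s$ of small length $l$
\emph{lifts} to a stable arc $u\mapsto\varphi_{t(u)}c(u)$: write
$\dot c=e+aX$ with $e\in E^s$ and solve $\dot t=-a$, with $t=0$ at one end. Both
$|t|$ and the length of the lift are $O(l)$.

\begin{lemma}\label{lem:peano}
The line fields $\bar E^s$ and $\bar E^u$ are uniquely integrable.
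\end{lemma}

\begin{proof}
Integral curves exist by Peano's theorem. (In a half-plane, first extend the
fields so that they are constant in the normal direction outside it.)

A short unstable arc that meets a local unstable half-leaf of a singular orbit
stays near that orbit in backward time. By \eqref{eq:local} it lies in the union
of these half-leaves. This and its counterpart give uniqueness along the prongs
of the singular orbits. It also shows that a short unstable arc in $\Mr$ near a
singular orbit stays over one half-plane bounded by unstable prongs. Hence there
is $\delta>0$ such that every unstable arc in $\Mr$ of length $\delta$ lies in a
single flow box over a transversal, where it is a graph over the unstable
direction. By compactness there is $c>0$ such that its ends $a,b$ satisfy
\begin{equation}\label{eq:apart}
\dist(a,\varphi_tb)\ge c\qquad\text{for }|t|\le\delta .
\end{equation}

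Now suppose that two integral curves of $\bar E^s$ separate at a point of $\Mr$.
Arbitrarily near that point, an integral curve of $\bar E^u$ joins a point $q$ of
the first to a point $q'\neq q$ of the second. Lifting the sides of this triangle
gives a stable arc from $q$ to $\varphi_{t_1}q'$ and an unstable arc $\alpha$
from $q$ to $\varphi_{t_2}q'$. Both lengths, $t_1$ and $t_2$ are as small as we
like. For some $t>0$ the arc $\varphi_t\alpha$ has length $\delta$, while
$\varphi_tq$ and $\varphi_{t+t_1}q'$ are still as close as we like. This
contradicts \eqref{eq:apart}.
\end{proof}

We call the integral curves stable and unstable \emph{plaques}. Unique solutions
of a continuous differential equation depend continuously on the initial point.
So every transversal has local \emph{product coordinates}, in which stable
plaques are vertical and unstable plaques are horizontal. Projection along the
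flow sends plaques to plaques.

For a closed orbit $\gamma$, let $W^s(\gamma)$ be the set of points whose forward
orbit converges to $\gamma$. By \eqref{eq:local}, it meets a transversal in
countably many stable plaques.

\begin{lemma}\label{lem:dense}
The sets $W^s(\gamma)$ and $W^u(\gamma)$ are dense in $M$.
\end{lemma}

\begin{proof}
Near any given point there is $x$ such that $\varphi_tx$ is close to $\gamma$,
with $t$ arbitrarily large. In product coordinates, a short unstable arc joins
$\varphi_tx$ to $W^s(\gamma)$. Its image under $\varphi_{-t}$ is arbitrarily
short.
\end{proof}

\section{Markov partitions for smooth pseudo-Anosov flows}\label{sec:markov}

\subsection{Construction of a Markov partition}

Let $\Gamma^s,\Gamma^u$ be non-empty finite sets of primitive closed orbits whose
union contains the singular orbits. We use the same letters for the
corresponding subsets of $M$. A \emph{rectangle} is a product of two compact
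intervals in product coordinates on a transversal. It is \emph{admissible} if
its stable sides lie in $W^s(\Gamma^s)$ and its unstable sides lie in
$W^u(\Gamma^u)$. By Lemma \ref{lem:dense}, an admissible rectangle can be cut
into arbitrarily small admissible rectangles. A \emph{vertical} (resp.\
\emph{horizontal}) \emph{strip} of a rectangle is a subrectangle made of whole
stable (resp.\ unstable) plaques.

\begin{proposition}\label{prop:markov}
There is a finite disjoint union $\Omega$ of rectangles, meeting every orbit
segment of some fixed length, and a division of $\Omega$ into finitely many
admissible rectangles, called cells, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The cells are divided into finitely many vertical strips $R_\theta$,
$\theta\in\Theta$. The first return time and the first return map to $\Omega$
extend from the interior of $R_\theta$ to maps $r_\theta$ and $T_\theta$ on
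$R_\theta$, which are smooth in the charts of the transversals.
\item The cells are also divided into the horizontal strips $T_\theta R_\theta$.
\item\label{iii} The set $\Gamma^s$ meets a cell only in its stable sides, and
$\Gamma^u$ only in its unstable sides.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: disjoint rectangles.} Every non-singular point is interior to an
admissible rectangle. At a singular orbit in $\Gamma^s$, take an admissible
rectangular neighbourhood of $0$ in each half-plane bounded by stable prongs. At
the other singular orbits use the half-planes bounded by unstable prongs. By
compactness, finitely many of these rectangles meet every orbit segment of some
fixed length.

We make them disjoint one at a time. A short orbit segment through a point of the
next rectangle $R$ meets the previous ones finitely often. So a neighbourhood of
this point in $R$ is moved off them by $\varphi_t$, for all $t$ in some interval
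of small times. Cut $R$ into small admissible pieces and move the pieces by
distinct such times. Call the resulting union $\Omega$. Its first return map $T$
is a bijection, and its return time $r$ is bounded, lower semicontinuous, and at
least $2\delta$ for some $\delta>0$.

\emph{Step 2: invariant sides.} Cut $\Omega$ into admissible \emph{tiles} whose
plaques have length at most $\eta\ll\delta$. Include among the cuts the stable
plaques through $\Gamma^s\cap\Omega$ and the unstable plaques through
$\Gamma^u\cap\Omega$. Consider the chains $P_0,\dots,P_n$ of stable plaques of
tiles such that $P_0$ is a side and $TP_i$ meets $P_{i+1}$ for each $i$. Let
$\cS$ be the union of all the plaques that occur in such chains. Then
$T\cS\subset\cS\subset W^s(\Gamma^s)$. We claim that only finitely many plaques
occur.

Take $x_i\in P_i$ with $Tx_i\in P_{i+1}$ for $i<n$, and any $x_n\in P_n$. Lifting
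part of $P_{i+1}$ gives a stable arc of length $O(\eta)$ from
$\varphi_{t_i}x_i$ to $x_{i+1}$, where $t_i=r(x_i)+O(\eta)\ge\delta$. Flowing
these arcs forward and concatenating them, we join $x_n$ to
$\varphi_{t_0+\dots+t_{n-1}}x_0$ by a stable arc of length at most
$C\eta\sum_{k\ge0}e^{-\nu\delta k}$. This bound is independent of the chain. The
stable sides of the tiles converge uniformly to $\Gamma^s$ under the flow, so
$\varphi_t\cS$ does too. By \eqref{eq:local}, some $\varphi_t\cS$ lies in the
local stable half-leaves of $\Gamma^s$. These are compact and locally finite
unions of sets $(\text{plaque})\times(\text{time interval})$, so their image
under $\varphi_{-t}$ meets only finitely many stable plaques of $\Omega$. This
proves the claim.

In the same way we get a finite union $\cU$ of unstable plaques of tiles with
$T^{-1}\cU\subset\cU$. The cells are obtained by cutting the tiles along $\cS$
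and $\cU$. Thus $\cS$ and $\cU$ are the unions of their stable and unstable
sides, and \ref{iii} holds.

\emph{Step 3: the Markov property.} Let $P$ be a stable plaque of the interior of
a cell, and let $x\in P$. Then $x\notin\cU$, so $Tx\notin\cU$, and the orbit of
$x$ is not singular. Hence the flow carries a neighbourhood of $x$ in $P$ into
the stable plaque of $\Omega$ through $Tx$. So $r|_P$ is upper semicontinuous,
hence continuous, and $TP$ is an arc of one plaque which avoids $\cU$. If it
meets the interior of a cell, it is contained in that interior.

For two cells $Q,Q'$, the map $T$ is an open embedding on the open set
$Q^\circ\cap T^{-1}(Q'^\circ)$. We have shown that this set is a union of stable
plaques of $Q^\circ$. By symmetry, its image is a union of unstable plaques of
$Q'^\circ$. So each component is an open vertical strip, mapped onto an open
horizontal strip. Since $DT$ is bounded on them, the vertical strips have width
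bounded below, and there are finitely many. Let the $R_\theta$ be their closures.
They cover $\Omega$, as do their images, because $T^{\pm1}(\cS\cup\cU)$ is
nowhere dense. The maps $r$ and $T$ extend smoothly to $R_\theta$ by the implicit
function theorem at non-singular points. At a singular point they do so by
\ref{B}, as $T$ is there a power of $\phi$.
\end{proof}

Call $B_\theta=\{\varphi_tx:x\in R_\theta,\ 0\le t\le r_\theta(x)\}$ a
\emph{box}. It is the image of a cube with a bottom $R_\theta$, a top
$T_\theta R_\theta$, two stable faces and two unstable faces. The boxes cover $M$
and have disjoint interiors. Let $Z^s\subset W^s(\Gamma^s)$ be the union of the
stable faces and $Z^u\subset W^u(\Gamma^u)$ that of the unstable faces. A stable
face ends on a stable side of a cell, where another stable face begins.
Therefore
\begin{equation}\label{eq:Z}
\Gamma^s\subset\varphi_tZ^s\subset Z^s\ \ (t\ge0),\qquad
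\varphi_tZ^s\to\Gamma^s\text{ uniformly as }t\to+\infty,
\end{equation}
and likewise for $Z^u$ in backward time.

\subsection{Symbolic dynamics}

Write $\theta\to\vartheta$ if $T_\theta R_\theta$ and $R_\vartheta$ lie in the
same cell. This defines a directed graph $\cG$ on $\Theta$, strongly connected by
transitivity. Let $(\Sigma,\sigma)$ be the shift on its bi-infinite paths. The
points of $R_{w_0}$ with itinerary $w_{-n},\dots,w_n$ under the maps $T_\theta$
form a non-empty rectangle, whose diameter is exponentially small in $n$ by Lemma
\ref{lem:uniform}. So each $w\in\Sigma$ is the itinerary of a unique point
$\pi(w)\in R_{w_0}$, and $\pi$ is H\"older. Every point of $R_\theta$ is of this
form with $w_0=\theta$.

We identify a closed path of length $n$ in $\cG$ with a fixed point $w$ of
$\sigma^n$. It codes a closed orbit through $\pi(w)$, possibly not primitive,
whose length we denote by $\ell_w$. Join each box to a base point. Each edge then
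defines an element of $\pi_1(M)$, and we write $\rho_{\theta\vartheta}$ for its
image under $\rho$. The product $\rho_w=\rho_{w_0w_1}\cdots\rho_{w_{n-1}w_n}$ is
conjugate to the monodromy of the coded orbit.

The next lemma is due in essence to McMullen \cite{Mc}.

\begin{lemma}\label{lem:real}
Let $\rho$ be unitary, let $g\in\pi_1(M)$, and let $F$ be a finite union of
closed orbits. There are closed paths $w$ with $\pi(w)\notin F$ and $\rho_w$
arbitrarily close to $\rho(g)$.
\end{lemma}

\begin{proof}
We first show that $\pi_1(\cG)\to\pi_1(M)$ is onto. A loop in
$M\setminus(Z^s\cup Z^u)$ passes from box to box through tops and bottoms, so it
comes from $\cG$. Using product coordinates, we can homotope any loop to a
concatenation of orbit segments, stable arcs and unstable arcs, which avoids
$\Gamma^s\cup\Gamma^u$ and whose corners avoid
$W^s(\Gamma^s)\cup W^u(\Gamma^u)$. The orbits of the corners miss $Z^s\cup Z^u$.
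If $\alpha$ is one of the stable arcs, then $\varphi_t\alpha$ always misses
$Z^s$, and by \eqref{eq:Z} it misses $Z^u$ for large $t$. Replace $\alpha$ by
$\varphi_t\alpha$ and two orbit segments, and treat unstable arcs symmetrically.
The new loop misses $Z^s\cup Z^u$.

The matrices $\rho_w$, for $w$ a directed closed path at a fixed vertex, form a
semigroup. Its closure is compact, hence a group. Directed closed paths generate
the fundamental group of a strongly connected graph, so this group contains
$\rho(g)$. Finally, take a closed path $b$ at the same vertex containing a word
whose rectangle misses $F$. Replace $w$ by $wb^k$, where $k\ge1$ is large and
$\rho_b^k$ is close to $I$.
\end{proof}

Sets $\Gamma^s,\Gamma^u$ as above always exist. We can take both to be the set of
singular orbits if there are any. Otherwise $\varphi$ is Anosov and has a closed
orbit, by the closing lemma \cite{FH}. So Lemma \ref{lem:real} applies, and in
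particular there are infinitely many closed orbits. \emph{From now on we take
$\Gamma^s$ and $\Gamma^u$ disjoint.}

\section{Zeta functions of smooth pseudo-Anosov flows}\label{sec:zeta}

\subsection{Dynamical determinants}

For $\xi\in\R^2$ put $|\xi|=|\xi_1|+|\xi_2|$,
$\langle\xi\rangle=2+|\xi|$ and $G(\xi)=|\xi_1|-|\xi_2|$.

\begin{lemma}\label{lem:fourier}
Let $U\subset(-1,1)^2$ be an open ball. To each edge $e$ of a finite directed
graph attach a smooth embedding $F_e:U\to(-1,1)^2$ with bounded derivative, and a
smooth matrix-valued function $\Psi_e(s,x)$, entire in $s$ and vanishing for $x$
outside a compact subset of $U$. Suppose that for some $c>0$,
\begin{equation}\label{eq:escape}
G\bigl({}^tDF_e(x)\eta\bigr)\ge G(\eta)+c|\eta|\qquad(x\in U,\ \eta\in\R^2).
\end{equation}
For a path $p=e_1\cdots e_n$ put $F_p=F_{e_n}\circ\dots\circ F_{e_1}$ and
$\Psi_p(s,x)=\Psi_{e_1}(s,x)\Psi_{e_2}(s,F_{e_1}x)\cdots$, with $n$ factors. Then
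\[
\exp\Biggl(-\sum_{n\ge1}\frac{z^n}{n}
\sum_{\substack{p\text{ closed}\\ |p|=n}}\ \sum_{F_px=x}
\frac{\tr\Psi_p(s,x)}{|\det(I-DF_p(x))|}\Biggr)
\]
converges for small $z$ and extends to an entire function of $(s,z)\in\C^2$.
\end{lemma}

\begin{proof}
All bounds below are uniform for $(s,z)$ in a bounded set. Consider the bounded
operator
$(Lu)_v=\sum_{e:v\to v'}\Psi_e\cdot(u_{v'}\circ F_e)$
on families of vector-valued $L^2$ functions on $\R^2/2\pi\Z^2$, indexed by the
vertices. In the Fourier basis it is a matrix of finite blocks $L(\xi,\eta)$,
with $\xi,\eta\in\Z^2$, formed from the integrals
\[
(2\pi)^{-2}\int\Psi_e(s,x)\,e^{i(\eta\cdot F_e(x)-\xi\cdot x)}\,dx .
\]
Fix a small $c'>0$, and call $(\xi,\eta)$ \emph{descending} if
$G(\xi)-G(\eta)>c'(|\xi|+|\eta|)$. Write $L=N+K$, where $N$ consists of the
descending blocks and $K$ of the others.

\emph{The matrix $K$ decays rapidly.} Let $\beta=|\xi-{}^tDF_e(x)\eta|$ be the
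size of the gradient of the phase. We have $|\xi|\le C|\eta|+\beta$, and
$G(\xi)-G(\eta)\ge c|\eta|-\beta$ by \eqref{eq:escape}. If $c'$ is small and
$(\xi,\eta)$ is not descending, it follows that $|\xi|+|\eta|\le C'\beta$.
Integration by parts gives
$K(\xi,\eta)=O(\langle\xi\rangle^{-q}\langle\eta\rangle^{-q})$ for every $q$. So
$K$ is of trace class, and $N=L-K$ is bounded.

\emph{Descending chains are short.} If $N^n(\xi,\eta)\ne0$, there is a chain
$\xi=\xi^{0},\dots,\xi^{n}=\eta$ of descending pairs. The integers
$g_j=G(\xi^{j})$ satisfy $g_j-g_{j+1}>c'(|g_j|+|g_{j+1}|)$. So they strictly
decrease, shrinking geometrically while positive and growing geometrically in
modulus once negative. Hence
\[
N^n(\xi,\xi)=0\ \ (n\ge1),\qquad
N^n(\xi,\eta)=0\ \text{ if }\ n>C\log\bigl(\langle\xi\rangle\langle\eta\rangle\bigr).
\]

\emph{The determinant.} Each block of $Q=\sum_{n\ge0}z^nN^n$ is thus a finite
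sum, holomorphic in $(s,z)$. As $\|N^n(\xi,\eta)\|\le\|N\|^n$, there is $k$ such
that $Q(\xi,\eta)=O(\langle\xi\rangle^k\langle\eta\rangle^k)$. Therefore
$(KQ)(\xi,\eta)=O(\langle\xi\rangle^{-q}\langle\eta\rangle^k)$ for every $q$.
After conjugation by the diagonal matrix $\langle\xi\rangle^{k+3}$, the entries
of $KQ$ are uniformly summable. So the Fredholm determinant $D=\det(I-zKQ)$ is
defined and holomorphic. It is the limit of the finite principal minors, which
the conjugation does not change. It is therefore independent of $k$, and entire.

For small $z$ we have $I-zKQ=(I-zL)(I-zN)^{-1}$. Taking the logarithmic
derivative in $z$ gives
\[
D=\exp\Bigl(-\sum_{n\ge1}\frac{z^n}{n}\tr(L^n-N^n)\Bigr).
\]
The operator $L^n-N^n$ is of trace class and has the same diagonal as $L^n$.
Denoting by $h_t$ the heat kernel of the torus, we get
\[
\tr(L^n-N^n)=\lim_{t\to0}\sum_\xi e^{-t(\xi_1^2+\xi_2^2)}\tr L^n(\xi,\xi)
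=\lim_{t\to0}\sum_p\int\tr\Psi_p(s,x)\,h_t(F_px-x)\,dx,
\]
where $p$ runs over the closed paths of length $n$. By \eqref{eq:escape}, $1$ is
not an eigenvalue of $DF_p$. So the limit is the sum over fixed points in the
statement.
\end{proof}

\subsection{Zeta function of the Markov partition}\label{sub:zM}

For a closed path $w$ of length $n$, let $P_w$ be the derivative of
$T_{w_{n-1}}\circ\dots\circ T_{w_0}$ at $\pi(w)$. Let $\lambda_w$ and $\mu_w$ be
its unstable and stable eigenvalues. Put $\Delta_w=\sgn\lambda_w$ and
$\varepsilon_w=\sgn\det P_w$; the latter is the value of $\varepsilon$ on the
coded orbit. For $k=0,1,2$ define
\[
d_k(s,z)=\exp\Biggl(-\sum_{n\ge1}\frac{z^n}{n}\sum_{\sigma^nw=w}
\frac{e^{-s\ell_w}\tr\rho_w\,\tr\Lambda^kP_w}{|\det(I-P_w)|}\Biggr).
\]

\begin{proposition}
The functions $d_k$ extend to entire functions on $\C^2$.
\end{proposition}

\begin{proof}
Extend $T_\theta$ and $r_\theta$ smoothly to a neighbourhood of $R_\theta$ in
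$\R^2$. Orient $\bar E^u$ and $\bar E^s$ on each $R_\theta$, and let $A(w)$ be
the matrix whose columns are their positive unit vectors at $\pi(w)$. Then
\begin{equation}\label{eq:diag}
A(\sigma w)^{-1}\,DT_{w_0}(\pi(w))\,A(w)=\diag(a(w),b(w)).
\end{equation}
By Lemma \ref{lem:uniform}, long Birkhoff averages of $\log|a|$ are positive and
those of $\log|b|$ are negative. A continuous function is cohomologous to each of
its Birkhoff averages. So, after rescaling the columns of $A$ by positive
continuous functions on $\Sigma$, we have $|a|>1>|b|$.

Replace $\cG$ by the graph whose vertices are the words $w_{-q}\cdots w_q$ and
whose edges are the words $w_{-q}\cdots w_{q+1}$. This does not change the closed
paths. At each vertex choose $w\in\Sigma$ extending it, and use the coordinates
$y\mapsto\pi(w)+A(w)y$. Let $F_e$ be $T_{w_0}$ read in these coordinates. Take a
small ball $U$ about $0$, and then $q$ large. Each rectangle
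$\pi([w_{-q}\cdots w_q])$ then lies in $\frac12U$, and $DF_e$ is uniformly close
on $U$ to a single matrix $\diag(a,b)$. This gives \eqref{eq:escape}.

The difference of two orbits in $U$ evolves by averages of the $DF_e$. These are
also close to $\diag(a,b)$, so they strictly increase $G$ on non-zero vectors.
Hence a closed path $w$ has no fixed point other than $\pi(w)$. Now apply Lemma
\ref{lem:fourier} with
$\Psi_e=\chi\,e^{-sr_{w_0}}\rho_{w_0w_1}\otimes\Lambda^k({}^tDF_e)$, where
$\chi\in C_c^\infty(U)$ equals $1$ on $\frac12U$.
\end{proof}

We have $\sum_k(-1)^k\tr\Lambda^kP_w=\det(I-P_w)$, and this number has sign
$-\Delta_w$. So
\begin{equation}\label{eq:ratio}
\frac{d_1}{d_0d_2}(s,z)
=\exp\Biggl(-\sum_{n\ge1}\frac{z^n}{n}\sum_{\sigma^nw=w}
\Delta_we^{-s\ell_w}\tr\rho_w\Biggr)
=\prod_{w}\det\bigl(I-z^{|w|}\Delta_we^{-s\ell_w}\rho_w\bigr),
\end{equation}
the product being over the primitive cycles of $\cG$. The number of closed paths
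grows at most exponentially, and $\ell_w\ge c|w|$. So all these series converge
at $z=1$ when $\re s\gg1$. Therefore
\[
\zM(s)=\frac{d_1(s,1)}{d_0(s,1)\,d_2(s,1)}
\]
is meromorphic on $\C$, and is given by \eqref{eq:ratio} for $\re s\gg1$.

\subsection{Correcting the zeta function}

\begin{proposition}\label{prop:correct}
For $\re s\gg1$,
\[
\zM=\zeta_{\varphi,\rho}\prod_{\gamma\in\Gamma^s}\xi_{\rho,\gamma}
\prod_{\gamma\in\Gamma^u}\xi_{\varepsilon\rho,\gamma}.
\]
\end{proposition}

\begin{proof}
We group the primitive cycles according to the primitive orbit $\gamma$ of which
they code a multiple. If $\gamma\notin\Gamma^s\cup\Gamma^u$, then $\gamma$ misses
$Z^s\cup Z^u$. It is coded by exactly one primitive cycle, which contributes
$\zeta_{\varphi,\rho,\gamma}$.

Let $\gamma\in\Gamma^s$. A point $x\in\gamma\cap R_\theta$ lies on a stable side,
and it is not a corner since $\gamma\notin\Gamma^u$. So exactly one unstable
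prong at $x$ enters $R_\theta$. The map $T_\theta$ takes this prong into exactly
one successor $R_\vartheta$, the only one containing $T_\theta x$. Thus a coding
of $\gamma$ lists the boxes crossed, near $\gamma$, by one unstable half-leaf.
Conversely, near $\gamma$ each unstable half-leaf meets $Z^s\cup Z^u$ only along
$\gamma$, so it gives such a list. The primitive cycles therefore correspond
bijectively to the unstable half-leaves, and the $i$th one codes $\gamma^{n_i}$.
It has $\Delta_w=1$, since the prong returns to itself. The total contribution is
$\prod_i\xi_{\rho,\gamma^{n_i}}=\zeta_{\varphi,\rho,\gamma}\,\xi_{\rho,\gamma}$.

For $\gamma\in\Gamma^u$, the same argument matches the cycles with the stable
half-leaves, which wrap $m_1,m_2,\dots$ times, say. Now $\mu_w>0$, so
$\Delta_w=\varepsilon_w$ and the contribution is
$\prod_j\xi_{\varepsilon\rho,\gamma^{m_j}}$. It remains to see that this equals
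$\zeta_{\varphi,\rho,\gamma}\,\xi_{\varepsilon\rho,\gamma}$. Let $u_n$ and $s_n$
be the numbers of unstable and stable prongs fixed by the $n$th return. Taking
logarithms and comparing the coefficients of
$e^{-ns\ell_\gamma}\tr\rho(\gamma)^n/n$, we need
\[
u_n-1=\varepsilon(\gamma)^n(s_n-1).
\]
If $\varepsilon(\gamma)^n=1$, the $n$th return rotates the prongs, and $u_n=s_n$.
Otherwise it acts as a reflection preserving their types, so it fixes exactly two
of them, and $u_n+s_n=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mero}]
The product defining $\zeta_{\varphi,\rho}$ differs from \eqref{eq:ratio} at
$z=1$ by finitely many factors. In Proposition \ref{prop:correct}, $\zM$ is
meromorphic and each $\xi$ is entire and not identically zero.
\end{proof}

\subsection{Value at zero}

Let $\Delta_{\theta\vartheta}$ be the sign of $a(w)$ in \eqref{eq:diag} when
$(w_0,w_1)=(\theta,\vartheta)$. Let $H$ be the matrix with blocks
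$\Delta_{\theta\vartheta}\rho_{\theta\vartheta}$ for $\theta\to\vartheta$, and
zero blocks elsewhere. At $s=0$, \eqref{eq:ratio} gives the identity of entire
functions
\begin{equation}\label{eq:zero}
d_1(0,z)=\det(I-zH)\,d_0(0,z)\,d_2(0,z).
\end{equation}
To deduce the value $\zM(0)$ we need $d_0d_2\neq0$ at $(0,1)$. We write $S_nf$
for Birkhoff sums, and $[v]$ for the cylinder of a word $v=w_0\cdots w_{n-1}$.

\begin{lemma}\label{lem:abel}
Let $f:\Sigma\to\R$ be H\"older, with
\begin{equation}\label{eq:volume}
\sum_{|v|=n}\ \sup_{[v]}e^{S_nf}\le C\qquad(n\ge1).
\end{equation}
Let $\rho$ be unitary, with $I-\rho_w$ invertible for some closed path $w$. Put
$t_n=\sum_{\sigma^nw=w}e^{S_nf(w)}\tr\rho_w$. Then
$(1-z)\sum_nt_nz^n\to0$ as $z\uparrow1$.
\end{lemma}

\begin{proof}
Sinai's lemma \cite[Proposition 1.2]{PP} says that $f$ differs by the coboundary
of a H\"older function from a H\"older function of $w_0,w_1,\dots$ alone. This
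change affects neither $t_n$ nor \eqref{eq:volume}, so we work on the one-sided
shift. For continuous matrix-valued $u$, put
\[
(\mathcal Lu)(x)=\sum_{\theta\to x_0}e^{f(\theta x)}\,u(\theta x)\,\rho_{\theta x_0},
\]
and let $\mathcal L_0$ be the scalar operator without the factor $\rho$. Use the
Hilbert--Schmidt norm $|\cdot|$. There is $\kappa<1$ such that $S_nf$ varies by
$O(\kappa^k)$ on cylinders of length $n+k$. With \eqref{eq:volume}, this shows
that the iterates of a continuous function under $\mathcal L$ or $\mathcal L_0$
are bounded and equicontinuous.

Suppose that $\mathcal Lu=u\ne0$. Then $|u|\le\mathcal L_0|u|$, so
$\mathcal L_0^n|u|$ increases to a continuous function $h=\mathcal L_0h$. The
preimages of any point under the iterates of the shift are dense, so $h>0$. For
$\alpha=u/h$, the equation $\mathcal Lu=u$ expresses $\alpha(x)$ as an average,
with positive weights, of the matrices $\alpha(\theta x)\rho_{\theta x_0}$. Where
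$|\alpha|$ is maximal, strict convexity makes all of them equal to $\alpha(x)$.
The set where $|\alpha|$ is maximal is thus closed and stable under preimages, so
it is everything. At the given periodic point we get
$\alpha(w)=\alpha(w)\rho_w$, hence $\alpha(w)=0$, a contradiction.

For any continuous $u$, the limit points of $(1-z)\sum_nz^n\mathcal L^nu$ as
$z\uparrow1$ are fixed by $\mathcal L$. By Arzel\`a--Ascoli, these means
therefore tend uniformly to $0$.

Now fix $k$, and a point $x_v\in[v]$ for each word $v$ of length $k$. Let
$n\ge k$. The points $y\in[v]$ with $\sigma^ny=x_v$ correspond bijectively to the
fixed points of $\sigma^n$ in $[v]$, and corresponding points share their first
$n+k$ symbols. Hence, uniformly in $n\ge k$,
\[
t_n=\sum_{|v|=k}\tr\bigl(\mathcal L^n(\mathbf 1_{[v]}I)\bigr)(x_v)+O(\kappa^k).
\]
So $\limsup_{z\uparrow1}|(1-z)\sum_nt_nz^n|=O(\kappa^k)$, and $k$ is arbitrary.
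\end{proof}

\begin{proposition}\label{prop:zero}
Let $\rho$ be unitary. Suppose that $I-\rho(g)$ and $I-\varepsilon\rho(g')$ are
invertible for some $g,g'\in\pi_1(M)$. Then $\zM$ is holomorphic at $0$, and
$\zM(0)=\det(I-H)$.
\end{proposition}

\begin{proof}
Put $f^u=-\log|a|$ and $f^s=\log|b|$, with $a,b$ as in \eqref{eq:diag} before
rescaling. These functions are H\"older. Indeed, in the coordinates of
\S\ref{sub:zM}, the slope of $\bar E^u$ at $\pi(\sigma w)$ is the image of its
slope at $\pi(w)$ under a uniform contraction of $[-1,1]$, which depends smoothly
on $\pi(w)$. The maximal variation $V_n$ of this slope on the cylinders
$[w_{-n}\cdots w_n]$ thus satisfies $V_n\le\kappa V_{n-1}+C\kappa^n$ for some
$\kappa<1$. The same applies to $\bar E^s$ in backward time.

They also satisfy \eqref{eq:volume}. The words $v$ of length $n$ beginning with
$\theta$ divide a fixed unstable plaque of $R_\theta$ into arcs with disjoint
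interiors. After $n$ steps, the arc of $v$ covers an unstable plaque of a cell.
Since $S_nf^u$ varies by a bounded amount on $[v]$, this arc has length at least
$C^{-1}\sup_{[v]}e^{S_nf^u}$. Summing the lengths gives \eqref{eq:volume} for
$f^u$, and reversing time gives it for $f^s$.

For a closed path of length $n$ we have $|\lambda_w|^{-1}=e^{S_nf^u(w)}$,
$|\mu_w|=e^{S_nf^s(w)}$, and
\[
\frac{1}{|\det(I-P_w)|}=|\lambda_w|^{-1}\bigl(1+O(\kappa^n)\bigr),\qquad
\frac{\det P_w}{|\det(I-P_w)|}=\varepsilon_w|\mu_w|\bigl(1+O(\kappa^n)\bigr).
\]
By Lemma \ref{lem:real}, we may apply Lemma \ref{lem:abel} to $(f^u,\rho)$ and to
$(f^s,\varepsilon\rho)$. The error terms are summable by \eqref{eq:volume}. So
for $k=0$ and $k=2$,
\[
\lim_{z\uparrow1}\ (z-1)\,\frac{\partial_zd_k(0,z)}{d_k(0,z)}=0 .
\]
This limit is the order of vanishing of $d_k(0,\cdot)$ at $1$. Hence
$d_0(0,1)\,d_2(0,1)\ne0$, and \eqref{eq:zero} concludes the proof.
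\end{proof}

\section{Zeta functions and Reidemeister torsion}\label{sec:torsion}

\subsection{Reidemeister torsion}

Let $\rho$ be unitary. A finite CW pair whose $\rho$-twisted chain complex is
acyclic has a torsion $\tau_\rho>0$. We normalize it as in \cite{JZ}, so that an
isomorphism $A:C_{k+1}\to C_k$ has torsion $|\det A|^{(-1)^k}$. Transposing or
conjugating $A$ does not change this number, so the conventions for the action of
$\pi_1$ play no role. We use three standard facts \cite{Mi,Ch}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Torsion is invariant under homeomorphisms and simple homotopy
equivalences.
\item\label{T2} For $Y\supset Y'\supset Y''$, if two of the three pairs are
acyclic then so is the third, and
$\tau_\rho(Y,Y'')=\tau_\rho(Y,Y')\,\tau_\rho(Y',Y'')$.
\item\label{T3} The Whitehead group of $\Z$ is trivial. So homotopy equivalent
finite based free complexes over $\Z[t^{\pm1}]$ have the same torsion when $t$ is
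replaced by a unitary matrix which makes them acyclic.
\end{enumerate}

\begin{proposition}\label{prop:torsion}
Let $\rho$ be unitary and acyclic. Suppose that $\xi_{\rho,\gamma}(0)\ne0$ for
$\gamma\in\Gamma^s$ and $\xi_{\varepsilon\rho,\gamma}(0)\ne0$ for
$\gamma\in\Gamma^u$. Then $I-H$ is invertible and
\[
\tau_\rho(M)=|\det(I-H)|^{-1}\prod_{\gamma\in\Gamma^s}|\xi_{\rho,\gamma}(0)|
\prod_{\gamma\in\Gamma^u}|\xi_{\varepsilon\rho,\gamma}(0)| .
\]
\end{proposition}

\begin{proof}
The faces of the boxes are bounded by orbit segments and by plaques of the
disjoint rectangles forming $\Omega$. So two faces meet in finitely many
quadrilaterals, arcs and points, and the boxes can be subdivided into a
triangulation of $M$.

Let $Y$ be $M$ cut open along $Z^u$. In other words, glue the cubes $B_\theta$ as
in $M$, but leave their unstable faces free. Near each of its points, $Z^u$ is a
union of pieces of one local unstable leaf, and it is backward invariant. Its
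links are therefore connected. Consequently $Y$ is a compact manifold with
interior $M\setminus Z^u$, and a collar identifies it with the exterior of a
regular neighbourhood $\mathcal N$ of $Z^u$. Let $Y_0\subset Y$ be the union of
the stable faces of the cubes. We compute the torsion of each step of
$Y_0\subset Y\subset M$.

Since $M\setminus Z^u$ is forward invariant, the forward flow extends to $Y$. It
preserves $Y_0$ and, by \eqref{eq:Z}, pushes it into any neighbourhood of
$\Gamma^s$. A small regular neighbourhood retracts onto $\Gamma^s$, so
$\Gamma^s\subset Y_0$ is a homotopy equivalence. By \ref{T3},
$\tau_\rho(Y_0)=\prod_{\Gamma^s}|\xi_{\rho,\gamma}(0)|$.

In the same way the backward flow shows that $\Gamma^u\subset Z^u$ is a homotopy
equivalence. So each component of $\mathcal N$ is homotopy equivalent to an orbit
$\gamma\in\Gamma^u$. By Lefschetz duality, its chain complex over
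$\Z[t^{\pm1}]$ relative to its boundary is equivalent to the map
$1-\varepsilon(\gamma)t$ from degree $3$ to degree $2$. By \ref{T3},
$\tau_\rho(M,Y)=\prod_{\Gamma^u}|\xi_{\varepsilon\rho,\gamma}(0)|$.

Finally, $Y$ is built from $Y_0$ in two stages. First attach each bottom
$R_\theta$ along its two stable sides. This is a thickened $1$-cell $e_\theta$,
whose core is an oriented unstable plaque. Then attach each cube along its
bottom, its top and its stable faces. This is a thickened $2$-cell, whose core is
swept out by that plaque. Its top edge crosses $R_\vartheta$ once for each
$\theta\to\vartheta$. Modulo $Y_0$, its boundary is therefore
\[
e_\theta-\sum_{\theta\to\vartheta}\Delta_{\theta\vartheta}\,
\rho_{\theta\vartheta}\,e_\vartheta .
\]
By \ref{T1}, $(Y,Y_0)$ has the homology and the torsion of the map $I-H$ from
degree $2$ to degree $1$. Since $M$, $Y_0$ and $(M,Y)$ are acyclic, so is
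$(Y,Y_0)$, and \ref{T2} gives the formula.
\end{proof}

\subsection{Fried's conjecture}

The next statement is Theorem 4 of \cite{JZ}. For $\varepsilon=1$ it reduces to
Theorem \ref{thm:fried}.

\begin{theorem}\label{thm:general}
Let $\rho$ be unitary and acyclic, and suppose that:
\begin{enumerate}[label=(\roman*)]
\item for each singular orbit $\gamma$, at least one of $I-\rho(\gamma)$ and
$I-\varepsilon\rho(\gamma)$ is invertible;
\item $I-\rho(g)$ and $I-\varepsilon\rho(g')$ are invertible for some
$g,g'\in\pi_1(M)$.
\end{enumerate}
Then $\zeta_{\varphi,\rho}$ is holomorphic and non-zero at $0$, and
$|\zeta_{\varphi,\rho}(0)|^{-1}=\tau_\rho(M)$.
\end{theorem}

\begin{proof}
Put a singular orbit in $\Gamma^s$ if $I-\rho(\gamma)$ is invertible, and in
$\Gamma^u$ otherwise. Apply Lemma \ref{lem:real}, with any Markov partition, to
$(\rho,g)$ and then to $(\varepsilon\rho,g')$. This gives two further distinct
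primitive orbits $\gamma,\gamma'$ such that $I-\rho(\gamma)$ and
$I-\varepsilon\rho(\gamma')$ are invertible. (If a power of a matrix does not
have the eigenvalue $1$, neither does the matrix.) Add $\gamma$ to $\Gamma^s$ and
$\gamma'$ to $\Gamma^u$.

These sets are non-empty and disjoint, and they satisfy the hypotheses of
Proposition \ref{prop:torsion}. For the resulting Markov partition, Propositions
\ref{prop:correct} and \ref{prop:zero} give
\[
\zeta_{\varphi,\rho}(0)=\det(I-H)\prod_{\gamma\in\Gamma^s}\xi_{\rho,\gamma}(0)^{-1}
\prod_{\gamma\in\Gamma^u}\xi_{\varepsilon\rho,\gamma}(0)^{-1}.
\]
By Proposition \ref{prop:torsion}, this number has modulus $\tau_\rho(M)^{-1}$.
\end{proof}

\end{document}
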